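\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TN}{\mathrm{TN}}
\begin{document}

\title{Supersymmetry and the Spectral Action to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine at which orders of its asymptotic expansion the spectral action can be completed to an action of $\mathcal N=1$ supergravity. We calculate in closed form all the integrated Seeley--DeWitt coefficients beyond $a_4$ of the Laplace and Dirac operators on Taub--NUT space, and show that none of them vanishes. It follows that the Dirac spectral action has a local supersymmetric completion, regular in the cosmological constant, only if its expansion stops at $a_4$. This holds for any gravitino torsion, and also when the supersymmetry transformations are deformed. Subtracting conformally coupled scalars removes the obstruction off shell exactly when there are four of them. The completion is then a single supertrace at all orders.
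\end{abstract}

\section{Introduction}

General covariance and local supersymmetry both restrict the higher derivative terms that can be added to general relativity. The spectral action principle \cite{CC} is more restrictive still: it fixes all these terms, up to one number at each order, through the Seeley--DeWitt coefficients $a_{2k}$ of a Dirac operator. It is natural to ask whether this choice is compatible with supersymmetry.

Motivated by the use of Dirac eigenvalues as observables of supergravity \cite{Vancea}, L\'opez, Obreg\'on, Ryan and Sabido \cite{LORS} calculated the spectral action of the Dirac operator with gravitino torsion up to $a_4$. They proposed that it could be completed by fermionic terms at any chosen order, and left the completion open. Chamseddine had studied a similar question for Yang--Mills fields in flat space \cite{Cham}. Shimojo et al.\ \cite{Shimojo} later coupled the kinetic operator of a chiral multiplet to torsion and calculated its supertrace, again up to $a_4$. For pure gravity the action has been studied at order $a_6$ \cite{MPR}, and at all orders on Bianchi IX instantons, where the coefficients are modular forms \cite{FFM}.

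There are reasons to expect a difficulty. The term cubic in the Weyl tensor has no supersymmetric extension \cite{Grisaru,DKS}, and it occurs in $a_6$ \cite{Gilkey}. More generally, supergravity counterterms are known to vanish on self-dual fields \cite{CDDG,Kallosh}. In the language of scattering, supersymmetry forbids the amplitudes with all helicities equal \cite{GPvN}, whereas a loop of massive particles produces them \cite{BKZ}. To turn this expectation into a statement about every $a_{2k}$, one needs to know all these coefficients on some self-dual space. We obtain them here for Taub--NUT space. To our knowledge they have not been given before for any Ricci-flat space that is not flat.

In Sec.~2 we calculate these coefficients and determine their signs (Theorem~\ref{t1}). In Sec.~3 we show that the completion proposed in Ref.~\cite{LORS} exists up to $a_4$ and fails at every higher order that is present in the action (Theorem~\ref{t2}). In Sec.~4 we find which additions of conformal scalars repair the action, and give its completion at all orders (Theorem~\ref{t3}). Sec.~5 discusses the scope of the results.

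\section{Spectral action of pure gravity on Taub--NUT space}

For an operator $P$ of Laplace type on a closed four-manifold we write $\Tr e^{-tP}\sim\sum_k t^{k-2}a_{2k}(P)$. Let $D$ be the Dirac operator of the Levi-Civita connection, and let $f$ be a Schwartz function on $[0,\infty)$. Then \cite{CC}
\begin{equation}
\Tr f(D^2/\Lambda^2)\sim\sum_{k\ge0}\Lambda^{4-2k}F_k\,a_{2k}(D^2),\label{action}
\end{equation}
where $F_0=\int_0^\infty uf\,du$, $F_1=\int_0^\infty f\,du$, and $F_k=(-1)^kf^{(k-2)}(0)$ for $k\geq2$. In particular \cite{CC,Vassi},
\begin{equation}
a_2(D^2)=-\frac1{48\pi^2}\int R,\qquad
a_4(D^2)=\frac1{5760\pi^2}\int(-18\,C^2+11\,R^*R^*),\label{low}
\end{equation}
with $C$ the Weyl tensor and $R^*R^*$ the Gauss--Bonnet density. Each $a_{2k}$ is the integral of a polynomial in the curvature and its covariant derivatives of \emph{weight} $2k$, that is, with $2k$ derivatives of the metric. On a noncompact manifold $a_{2k}$ will mean the integral of the same density.

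Taub--NUT space \cite{Hawking}, denoted $\TN$, is $\mathbb R^4$ with the complete metric
\begin{equation}
g=V\,d\mathbf x^2+V^{-1}(d\tau+L\cos\theta\,d\phi)^2,\qquad V=1+\frac Lr,\qquad \tau\sim\tau+4\pi L ,
\end{equation}
where $r,\theta,\phi$ are polar coordinates of $\mathbf x\in\mathbb R^3$. It is hyperk\"ahler. We orient it so that the spinor bundle $S^-$ and the bundle $\Lambda^-$ of anti-self-dual two-forms have parallel frames. It has bounded geometry, and at infinity
\begin{equation}
\nabla^j\mathrm{Riem}=O(r^{-3-j}),\qquad \nabla^jr=O(r^{1-j}).\label{decay}
\end{equation}
The surfaces of constant $r$ have diameter $O(r)$ and area $O(r^2)$. Curvature polynomials of weight $2k\geq4$ are therefore integrable, and curvature vector fields of weight $2k-1$ have no flux at infinity.

Let $\Delta\ge0$ be the scalar Laplacian and put $A_k=a_{2k}(\Delta)$ on $\TN$. By scaling, $A_k$ is proportional to $L^{4-2k}$. We set $L=1$ and take $k\ge3$.

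\paragraph{A convergent trace.}
The heat operator on $\TN$ is not of trace class, so we use an auxiliary trace that converges. For $\sigma\ge0$ and $\lambda=m^2>0$ define
\begin{equation}
w=\frac1{1+r},\quad \Omega=1+\sigma w,\quad G=(\Delta+\lambda\Omega)^{-1},\quad Z=\Tr(\lambda wG)^5 .
\end{equation}
The operator $\Omega^{-1}\Delta$ is of Laplace type for the metric $\Omega g$. Put $A_k(\sigma)=a_{2k}(\Omega^{-1}\Delta)$, so that $A_k(0)=A_k$. We claim that as $\lambda\to\infty$
\begin{equation}
Z\sim\sum_{k\ge0}Z_k(\sigma)\lambda^{2-k},\qquad
4!\,Z_k=-(k-3)!\;\partial_\sigma^5A_k(\sigma)\quad(k\ge3).\label{Zk}
\end{equation}

Consider first a closed manifold and any smooth $w\ge0$. There
\begin{equation}
\partial_\sigma^5\big[2\Tr(G\Omega)^3\big]=\partial_\lambda^3\big[4!\Tr(\lambda wG)^5\big].\label{mixed}
\end{equation}
Indeed, after compression to finitely many eigenfunctions of $\Delta$, both sides equal $\partial_\sigma^5\partial_\lambda^3\log\det(\Delta+\lambda\Omega)$. The compression can be removed because each trace contains at least three factors of $G$. Now $G\Omega=(\Omega^{-1}\Delta+\lambda)^{-1}$, so $2\Tr(G\Omega)^3\sim\sum_k k!\,A_k(\sigma)\lambda^{-k-1}$. Comparing powers of $\lambda$ in (\ref{mixed}) gives (\ref{Zk}).

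On $\TN$ the diagonal of the kernel of $(\lambda wG)^5$ has the usual semiclassical expansion, with $\hbar=1/m$ \cite{Zworski,Shubin}. After division by $w^5$ this expansion is uniform. The reasons are that the geometry is bounded, that $|\nabla^jw|\le C_jw$, and that over a distance $d$ the function $w$ changes by at most a factor $1+d$ while the kernel of $G$ decays like $e^{-md}$. Since $w^5$ is integrable, the expansion can be integrated term by term.

Both $Z_k$ and $\partial_\sigma^5A_k$ are then integrals of local expressions with at least five factors of $w$ or its derivatives. Their relation holds when $w$ is multiplied by a cutoff function of $r/r_0$, because the support embeds isometrically in a closed manifold. The integrands are bounded by $Cw^5$ uniformly in $r_0\geq1$. Letting $r_0\to\infty$ proves (\ref{Zk}).

We also need the behaviour at large $\sigma$. The density of $A_k(\sigma)$ with respect to $g$ is $\Omega^{2-k}$ times a polynomial of weight $2k$ in the curvature and in the derivatives of $\log\Omega=\log(1+r+\sigma)-\log(1+r)$. By (\ref{decay}) it is bounded by $C\,\Omega^{2-k}(1+r)^{-2k}$, with $C$ independent of $\sigma$. Dominated convergence gives
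\begin{equation}
A_k(\sigma)\to0\qquad(\sigma\to\infty,\ k\ge3).\label{Ainf}
\end{equation}

\paragraph{The spectrum.}
We use the known reduction of Taub--NUT wave operators to a Coulomb problem, or equivalently to an oscillator \cite{GM,CFH}. Replacing $V$ by $1/r$ gives the flat metric $4|dz|^2$ on $\mathbb C^2$, with $r=|z|^2$. Its volume form is $w$ times that of $g$. Let $\Delta_0$ be its Laplacian.

Consider functions on which $-i\partial_\tau=q\in\frac12\mathbb Z$, and let $\Delta_q$ be the corresponding monopole Laplacian on $\mathbb R^3$. Then $\Delta=V^{-1}\Delta_q+Vq^2$ and $\Delta_0=r\Delta_q+q^2/r$. With $\kappa^2=q^2+\lambda$ it follows that
\begin{equation}
H:=(1+r)(\Delta+\lambda\Omega)=\Delta_0+\kappa^2r+\kappa^2+q^2+\sigma\lambda .
\end{equation}
The operator $H$ is self-adjoint for the flat measure, and $H^{-1}=Gw$.

The oscillator $\Delta_0+\kappa^2|z|^2$ has two modes of charge $\frac12$ and two of charge $-\frac12$. The states with $n_1-1$ quanta of the first kind and $n_2-1$ of the second have charge $q=(n_1-n_2)/2$, energy $\kappa(n_1+n_2)$ and multiplicity $n_1n_2$. Hence
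\begin{equation}
Z=\sum_{n_1,n_2\ge1}\frac{n_1n_2}{\big[X(n_1/m,n_2/m)+\sigma\big]^5},\label{Zsum}
\end{equation}
where
\begin{equation}
X(x,y)=(x+y)\sqrt{1+s^2}+1+2s^2,\qquad s=\tfrac12(x-y).
\end{equation}

Write $[x^i]Y$ for a Taylor coefficient of $Y$ at $x=0$. The Euler--Maclaurin formula reads
\[
\sum_{n\ge1}nY(n/m)\sim m^2\int_0^\infty xY\,dx+\sum_{i\ge0}\zeta(-1-i)\,m^{-i}\,[x^i]Y ,
\]
and only even $i$ contribute. It applies to (\ref{Zsum}) in both variables, because $X\ge1+x+y$ on the quadrant and every derivative of $X$ is bounded by a multiple of $X$.

Put $\Phi_\sigma=\log(X+\sigma)$, so that $4!\,(X+\sigma)^{-5}=\partial_\sigma^5\Phi_\sigma$. The terms of order $m^{4-2k}$ come from the two edges of the quadrant and from its corner. They give $4!\,Z_k=\partial_\sigma^5c_k(\sigma)$, with
\begin{equation}
\begin{split}
c_k(\sigma)={}&2\zeta(1-2k)\int_0^\infty y\,[x^{2k-2}]\Phi_\sigma\,dy\\
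&+\sum_{\substack{i+i'=2k-4\\ i,\,i'\ \mathrm{even}}}\zeta(-1-i)\zeta(-1-i')\,[x^iy^{i'}]\Phi_\sigma .
\end{split}\label{ck}
\end{equation}

On the edge $x=0$ the function $X$ is comparable to $(1+y)^2$, and $|\partial_x^iX|\le C_i(1+y)^{2-i}$. So for $i\ge1$
\[
|\partial_x^i\Phi_\sigma|\le C_i\,\frac{(1+y)^{2-i}}{(1+y)^2+\sigma}.
\]
For $k\ge3$ the integral in (\ref{ck}) therefore converges and tends to zero as $\sigma\to\infty$. The corner terms are derivatives of $\Phi_\sigma$ of positive order, so they tend to zero too. By (\ref{Zk}) and (\ref{Ainf}), the function $(k-3)!A_k(\sigma)+c_k(\sigma)$ is a polynomial that vanishes at infinity. Thus
\begin{equation}
A_k=-\frac{c_k(0)}{(k-3)!}.\label{Ac}
\end{equation}

\paragraph{The corner.}
Only the even part of $\Phi_0$ is needed. It is determined by
\begin{align*}
X(x,y)X(-x,-y)&=(1-2xy)^2-xy(x+y)^2\\
&=\big[1-\sqrt{xy}\,(\sqrt x+\sqrt y)^2\big]\big[1+\sqrt{xy}\,(\sqrt x-\sqrt y)^2\big].
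\end{align*}
The part of $\Phi_0$ of degree $2p>0$ is therefore
\[
-\frac{(xy)^{p/2}}{2p}\Big[(\sqrt x+\sqrt y)^{2p}+(-1)^p(\sqrt x-\sqrt y)^{2p}\Big],
\]
and the binomial theorem gives
\begin{equation}
[x^iy^{2p-i}]\Phi_0=-\frac1p\binom{2p}{2i-p}.\label{corner}
\end{equation}

\paragraph{The edge.}
Put $\ell=k-1\geq2$ and $E=\int_0^\infty y\,[x^{2\ell}]\Phi_0\,dy$. Change variables by
\[
x=u/\rho,\qquad y=v\rho,\qquad \rho^2=\frac{1+u}{1+v}.
\]
The edge becomes $u=0$, $v\ge0$. Since $x-y=\rho-\rho^{-1}$, one finds
\[
X=1+u+v,\qquad dx\,dy=\frac12\Big(\frac1{1+u}+\frac1{1+v}\Big)du\,dv .
\]
The coefficient $[x^{2\ell}]$ is the pairing with $\delta^{(2\ell)}(x)/(2\ell)!$, and $\delta^{(2\ell)}(u/\rho)=\rho^{2\ell+1}\delta^{(2\ell)}(u)$. Hence
\begin{equation}
E=\frac12\sum_{n=\ell}^{\ell+1}\int_0^\infty\frac{v\,dv}{(1+v)^{n+1}}\;[u^{2\ell}]\,(1+u)^n\log(1+u+v).\label{E1}
\end{equation}
There is no boundary term at infinity. If a smooth cutoff function of $y/y_0$ is inserted, its $u$-derivatives are bounded and the integrand is $O(v^{-\ell}\log v)$ uniformly in $y_0$, so the cutoff can be removed.

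Put $\alpha=1/(1+v)$. Since $n<2\ell$, expanding the logarithm gives
\[
[u^{2\ell}]\,(1+u)^n\log(1+u+v)=-\int_0^\alpha\beta^{2\ell-1-n}(\beta-1)^n\,d\beta .
\]
We insert this in (\ref{E1}) and integrate over $\alpha$ first:
\[
E=-\frac12\sum_{n=\ell}^{\ell+1}(-1)^n\int_0^1\beta^{2\ell-1-n}(1-\beta)^n
\Big[\frac1{n(n-1)}-\frac{\beta^{n-1}}{n-1}+\frac{\beta^n}n\Big]d\beta .
\]
The contributions of the first term in the bracket cancel between $n=\ell$ and $n=\ell+1$. The others are Beta functions. Using $\mathrm B(2\ell,\ell+1)+\mathrm B(2\ell-1,\ell+2)=\mathrm B(2\ell-1,\ell+1)$, we get
\begin{equation}
E=\frac{(-1)^\ell}2\Big[\frac{\mathrm B(2\ell-1,\ell+1)}{\ell(\ell-1)}+\frac{\mathrm B(2\ell,\ell+2)}{\ell+1}\Big]
=2(-1)^\ell\,\frac{(\ell+2)!\,(2\ell-3)!}{(3\ell+1)!}.\label{edge}
\end{equation}

We now combine (\ref{ck}), (\ref{Ac}), (\ref{corner}) and (\ref{edge}), use $\zeta(1-2j)=-B_{2j}/2j$ with $B_{2j}$ the Bernoulli numbers, and restore $L$:
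\begin{equation}
\begin{split}
A_k=L^{4-2k}\,\frac{(2k-4)!}{(k-2)!}\Bigg[&\frac{(k+1)!\,|B_{2k}|}{k\,(3k-2)!}\\
&+\sum_{j=1}^{k-1}\frac{B_{2j}B_{2k-2j}}{4j(k-j)\,(4j-k-2)!\,(3k-4j-2)!}\Bigg].
\end{split}\label{Ak}
\end{equation}
Terms that contain the factorial of a negative integer are omitted.

\paragraph{The signs.}
The first term in the bracket is positive. Every term of the sum has sign $(-1)^k$, and for $k=3$ the sum is empty. So $A_k>0$ for $k=3$ and for even $k$.

For odd $k\ge5$, use $|B_{2j}|=2(2j)!\,\zeta(2j)/(2\pi)^{2j}$ and multiply the bracket by $(2\pi)^{2k}/4$. The first term becomes
\[
\zeta(2k)\,\frac{3k(3k-1)}{\binom{3k}{k+1}}\le\zeta(2k)\,\frac{3k(3k-1)}{\binom{3k}{3}}=\frac{6\,\zeta(2k)}{3k-2}<1 .
\]
The single term $j=(k-1)/2$ of the sum has modulus $\zeta(k-1)\zeta(k+1)(k-2)(k-3)>6$. Hence $A_k<0$.

\paragraph{The Dirac operator.}
On $\TN$ we have $D^2=\nabla^*\nabla$, and on $S^-$ this is two copies of $\Delta$. To compare the two chiralities \cite{HP}, note that $\partial_t\tr\gamma_5e^{-tD^2}(x,x)$ is a constant multiple of the divergence of $\tr\gamma_5\gamma^\mu De^{-tD^2}(x,x)$. So for $k\neq2$ the densities of $a_{2k}$ on $S^+$ and $S^-$ differ by the divergence of a curvature vector field of weight $2k-1$. For $k\geq3$ its flux vanishes. We have proved the following.

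\begin{theorem}\label{t1}
On Taub--NUT space, for every $k\ge3$, $a_{2k}(\Delta)=A_k$ and $a_{2k}(D^2)=4A_k$, with $A_k$ given by \eqref{Ak}. None of these numbers vanishes: $A_3>0$, and $(-1)^kA_k>0$ for $k\ge4$.
\end{theorem}

The first values are
\[
A_3=\frac1{13230\,L^2},\qquad A_4=\frac1{4725\,L^4},\qquad A_5=-\frac{14}{212355\,L^6}.
\]
The known local formulas \cite{Gilkey,Vassi} give two independent checks. On a Ricci-flat four-manifold they reduce to
\[
a_4(\Delta)=\frac1{16\pi^2}\int\frac{R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}}{180},\qquad
a_6(\Delta)=\frac1{16\pi^2}\int\frac{R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\alpha\beta}R_{\alpha\beta}{}^{\mu\nu}}{15120}.
\]
On $\TN$ the two curvature invariants are $24L^2/(r+L)^6$ and $48L^3/(r+L)^9$, and the radial measure is $16\pi^2Lr(r+L)\,dr$. The second integral is $1/(13230L^2)$, as predicted. The first is $1/90$, which is also the value $\frac1{240}+\frac1{144}$ of (\ref{Ak}) at $k=2$.

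\section{Spectral action and simple supergravity}

The fields of simple supergravity are the tetrad $e_\mu{}^a$ and the gravitino $\psi_\mu$. As usual in Euclidean signature, the two chiralities of a spinor are independent and no reality condition is imposed. We normalize $\psi_\mu$ to have dimension $\frac12$, and the parameter $\epsilon$ to have dimension $-\frac12$.

Let $I_k$ be covariant local functionals of the metric of weight $2k$, with $I_1$ a nonzero multiple of the Einstein--Hilbert action. A \emph{completion} of $\sum_{k=1}^n\Lambda^{4-2k}I_k$ consists of an action and of transformations,
\begin{equation}
S=\sum_{k=1}^n\Lambda^{4-2k}S_k[e,\psi],\qquad \delta=\sum_{j=0}^{n-1}\Lambda^{-2j}\delta_j ,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $S_k=I_k$ when $\psi=0$.
\item[(ii)] $S_1$ and $\delta_0$ are the action and the local supersymmetry transformations of simple supergravity.
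\item[(iii)] All terms are covariant polynomials in $\psi$, the curvature and their derivatives, with the dimension fixed by the power of $\Lambda$.
\item[(iv)] $\delta S=O(\Lambda^{2-2n})$.
\end{enumerate}
We do not require the transformations to close.

The term $a_0$ is a cosmological constant, proportional to the square of a gravitino mass $m_{3/2}$. We treat $m_{3/2}$ as a parameter independent of $\Lambda$, as is necessary if the vacuum curvature is to be small compared with the cutoff. When $a_0$ is present, $S_k$ and $\delta_j$ may depend polynomially on $m_{3/2}$, and (i) is supplemented by the cosmological term. Setting $m_{3/2}=0$ then gives a completion without $a_0$, so an obstruction need only be proved in that case.

The operator $D_{SG}$ of Ref.~\cite{LORS} differs from $D$ by a contorsion bilinear in $\psi$. Its coefficients $a_{2k}$ reduce to those of $D$ at $\psi=0$. Since arbitrary fermionic terms are allowed in $S_k$, completing the spectral action of $D_{SG}$ is the same problem as completing (\ref{action}).

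The next statement is a version of the vanishing of counterterms on self-dual fields \cite{CDDG,Kallosh}. We need it with transformations that may already be deformed at lower orders, so we give a direct proof.

\begin{proposition}
Let $n\ge3$. Suppose that $\sum_{k=1}^n\Lambda^{4-2k}I_k$ has a completion, and that $\TN$ solves the field equations of each $I_k$ with $3\le k<n$. Then $I_n[\TN]=0$.
\end{proposition}

\begin{proof}
Let $\mathcal E_k^{\mu\nu}$ be the variational derivative of $I_k$. Both $\mathcal E_1$ and $\mathcal E_2$ vanish on any Ricci-flat metric; for $\mathcal E_2$ this follows from the Gauss--Bonnet identity. So on $\TN$ only $\mathcal E_n$ survives.

Let $K=\sum\Lambda^{-2j}K_j$ be the operator of the part of $\Lambda^{-2}S$ quadratic in $\psi$. Let $Q\epsilon=\sum\Lambda^{-2j}Q_j\epsilon$ be $\delta\psi$ at $\psi=0$. Up to nonzero constants,
\[
(K_0\eta)^\mu=\gamma^{\mu\nu\rho}\nabla_\nu\eta_\rho,\qquad
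(Q_0\epsilon)_\mu=\nabla_\mu\epsilon,\qquad
\delta_0g_{\mu\nu}=\bar\epsilon\gamma_{(\mu}\psi_{\nu)} .
\]
Put $N=n-1$. The part of (iv) linear in $\psi$ gives, on $\TN$,
\begin{equation}
(KQ\epsilon)^\mu=c\,\Lambda^{-2N}\mathcal E_n^{\mu\nu}\gamma_\nu\epsilon+O(\Lambda^{-2N-2}),\qquad c\ne0 .\label{noether}
\end{equation}
This is an identity between differential operators. It holds for any smooth spinor $\epsilon$, whatever its behaviour at infinity.

Let $\epsilon_0\neq0$ be a parallel section of $S^-$. We show by induction that for $1\le j\le N$ there are sections $\epsilon_1,\dots,\epsilon_{j-1}$ of $S^-$, with $\nabla^l\epsilon_i=O(r^{-2-l})$ for all $l\geq0$, such that
\begin{equation}
Q\Big(\sum_{i<j}\Lambda^{-2i}\epsilon_i\Big)=\Lambda^{-2j}\eta+O(\Lambda^{-2j-2}).\label{killing}
\end{equation}
For $j=1$ this says $\nabla\epsilon_0=0$.

Suppose (\ref{killing}) holds, so that $\eta=\sum_{i<j}Q_{j-i}\epsilon_i$. The operator $Q_i$ has odd weight $2i+1$ and one free vector index. It therefore contains an even number of gamma matrices, and $\eta$ is a one-form with values in $S^-$. Every term of $Q_j\epsilon_0$ contains the curvature, since $\epsilon_0$ is parallel. Together with (\ref{decay}) and the decay of the $\epsilon_i$, this gives $\nabla^l\eta=O(r^{-3-l})$.

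If $j<N$, then (\ref{noether}) gives $\gamma^{\mu\nu\rho}\nabla_\nu\eta_\rho=0$. In a parallel frame of $S^-$, $\eta$ is a pair of ordinary one-forms. Their exterior derivatives lie in
\[
\Lambda^2\otimes S^-=(1,\tfrac12)\oplus(0,\tfrac12)\oplus(0,\tfrac32).
\]
Contraction with $\gamma^{\mu\nu\rho}$ maps this space onto $T\otimes S^+=(1,\frac12)\oplus(0,\frac12)$. Its kernel is $(0,\frac32)\subset\Lambda^-\otimes S^-$. Hence $d\eta$ is a pair of closed anti-self-dual forms. Their components in a parallel frame of $\Lambda^-$ are harmonic functions that tend to zero, and they vanish by the maximum principle.

Since $\TN$ is simply connected, $\eta=\nabla\xi$ for a section $\xi$ of $S^-$. Integrating $\eta$ along rays and along the surfaces of constant $r$ shows that $\xi$ has a limit at infinity. After subtracting that limit, $\nabla^l\xi=O(r^{-2-l})$. The choice $\epsilon_j=-\xi$ completes the induction.

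For $j=N$, Eqs.~(\ref{noether}) and (\ref{killing}) give $\gamma^{\mu\nu\rho}\nabla_\nu\eta_\rho=c\,\mathcal E_n^{\mu\nu}\gamma_\nu\epsilon_0$. Multiplying by $\epsilon_0^\dagger\gamma_\mu$ we obtain
\begin{equation}
2\,\nabla_\nu\big(\epsilon_0^\dagger\gamma^{\nu\rho}\eta_\rho\big)=c\,|\epsilon_0|^2\,g_{\mu\nu}\mathcal E_n^{\mu\nu}.
\end{equation}
The left side integrates to zero because $\eta=O(r^{-3})$. A constant rescaling of the metric shows that $g_{\mu\nu}\mathcal E_n^{\mu\nu}$ is $2-n$ times the density of $I_n$, plus the divergence of a curvature vector field of weight $2n-1$. Hence $(2-n)I_n[\TN]=0$.
\end{proof}

We apply this to $I_k=F_k\,a_{2k}(D^2)$, with $F_1\neq0$. Suppose that a completion through $a_{2n}$ exists and that $F_k\neq0$ for some $3\le k\le n$. Take the smallest such $k$ and truncate the completion at that order. The Proposition gives $4F_kA_k=0$, which contradicts Theorem~\ref{t1}.

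Conversely, suppose that $F_3=\dots=F_n=0$. By (\ref{low}), the action then consists of the cosmological, Einstein and Weyl terms and a topological term. Old minimal supergravity has auxiliary fields $M$ and $b_\mu$, and the first three terms have known supersymmetric extensions in it \cite{SW,FvN,FZ,WB}. The Weyl invariant does not contain $M$, and its bosonic dependence on $b_\mu$ is quadratic. The auxiliary fields can therefore be eliminated as series in $\Lambda^{-2}$, with $b_\mu=0$ and $M\propto m_{3/2}$ at $\psi=0$. This gives a completion.

\begin{theorem}\label{t2}
Let $F_1\ne0$ and $n\geq3$. Consider any Dirac operator that reduces to $D$ at $\psi=0$, for instance $D_{SG}$. Its spectral action, expanded through $a_{2n}$, has a completion if and only if
\[
f'(0)=f''(0)=\dots=f^{(n-2)}(0)=0 .
\]
The expansion through $a_4$ always has a completion.
\end{theorem}

For the heat cutoff $f(u)=e^{-u}$, for example, no truncation beyond $a_4$ can be made supersymmetric. Cancelling any finite number of the offending terms does not help, since each $a_{2k}$ with $k\ge3$ is obstructed on its own.

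\section{Spectral action and the chiral multiplet}

Theorem~\ref{t1} also shows how to change the action: on $\TN$, a Dirac field counts as four scalars at every order beyond $a_4$. Let $\Delta_c=\Delta+R/6$, and consider two independent cutoff functions,
\begin{equation}
I_{f,\tilde f}=\Tr f(D^2/\Lambda^2)-\Tr\tilde f(\Delta_c/\Lambda^2).\label{two}
\end{equation}
We now ask for an \emph{off-shell completion} of each term. This means a local invariant of old minimal supergravity, with its undeformed transformations, that reduces to the given term at $\psi=M=b=0$. The transformations preserve dimension, so different orders do not mix. The terms $a_2$ and $a_4$ of (\ref{two}) are combinations of $\int R$, $\int C^2$ and $\int R^*R^*$, and always have off-shell completions.

Let $\mathcal I$ be an off-shell completion of a term $I_k$ with $k\ge3$. At $M=b=0$ the variations of $e$ and $\psi$ are those of simple supergravity, while $\delta M$ and $\delta b_\mu$ are linear in the gravitino field equation \cite{SW,FvN}. The variation of $\mathcal I|_{M=b=0}$ is thus proportional to that equation, and can be cancelled by a correction $\delta_{k-1}\psi$. So $\Lambda^2I_1+\Lambda^{4-2k}I_k$ has a completion in the sense of Sec.~3, and the Proposition gives $I_k[\TN]=0$. For (\ref{two}) this reads $(4F_k-\tilde F_k)A_k=0$, and Theorem~\ref{t1} forces
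\begin{equation}
\tilde F_k=4F_k .\label{four}
\end{equation}

To show that (\ref{four}) is sufficient we use the chiral heat kernel, which is well known in superspace \cite{McArthur,BK}. We give the argument in components. It rests on three facts of the old minimal tensor calculus \cite{WB}.
\begin{enumerate}
\item[(a)] A chiral multiplet $(\varphi,\chi,\mathcal F)$ transforms linearly, by a differential operator whose coefficients depend on $\epsilon$ and on $e,\psi,M,b$. So does an antichiral multiplet.
\item[(b)] The chiral projector $T=-\frac14(\bar{\mathcal D}^2-8\mathcal R)$ acts on components as a linear differential operator. It takes antichiral multiplets to chiral multiplets. Its conjugate $\bar T$ acts in the opposite direction.
\item[(c)] At $\psi=M=b=0$, one has $T(\bar\varphi,\bar\chi,\bar{\mathcal F})=(\bar{\mathcal F},\,iD\bar\chi,\,-\Delta_c\bar\varphi)$, with a suitable phase convention for the spinors, and similarly for $\bar T$.
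\end{enumerate}

On a closed spin manifold, let the operator
\begin{equation}
\mathbb D=i\begin{pmatrix}0&T\\ \bar T&0\end{pmatrix}
\end{equation}
act on the sum of a chiral and an antichiral multiplet. By (c), at $\psi=M=b=0$ its square is $\Delta_c$ on each of the four scalars $\varphi,\mathcal F,\bar\varphi,\bar{\mathcal F}$, and $D^2$ on the Dirac spinor $(\chi,\bar\chi)$.

In a general background, assign dimensions $0,\frac12,1$ to $\varphi,\chi,\mathcal F$, and place a component of dimension $d$ in the Sobolev space $H^{-d}$. The operator $\mathbb D^2$ has dimension two. Each of its additional terms contains $\psi$, $M$ or $b$, and so has a coefficient of dimension at least $\frac12$. On these Sobolev spaces such a term has order at most $\frac32$. The Duhamel expansion about the diagonal operator therefore defines a smoothing operator $e^{-t\mathbb D^2}$, with
\begin{equation}
-\STr e^{-t\mathbb D^2}\sim\sum_{k\geq0}t^{k-2}\mathcal I_k[e,\psi,M,b].
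\end{equation}
Only integer powers occur because the perturbation is a differential operator. Each $\mathcal I_k$ is local and has dimension $2k$.

Let $\mathcal Q_\epsilon$ be the transformation in (a). It is an even operator, since $\epsilon$ anticommutes. Fact (b) says that $\delta_\epsilon\mathbb D=[\mathcal Q_\epsilon,\mathbb D]$. Cyclicity of the supertrace then gives
\begin{equation}
\delta_\epsilon\STr e^{-t\mathbb D^2}=-t\,\STr\big([\mathcal Q_\epsilon,\mathbb D^2]\,e^{-t\mathbb D^2}\big)=0
\end{equation}
for every $t>0$. Each $\mathcal I_k$ is therefore invariant, and by (c) it is an off-shell completion of $a_{2k}(D^2)-4a_{2k}(\Delta_c)$.

\begin{theorem}\label{t3}
The terms $a_2,\dots,a_{2n}$ of \eqref{two} have off-shell completions if and only if $\tilde f^{(j)}(0)=4f^{(j)}(0)$ for $1\le j\le n-2$. For $\tilde f=4f$ the completion at all orders is
\begin{equation}
-\STr f(\mathbb D^2/\Lambda^2)\sim\sum_{k\geq0}\Lambda^{4-2k}F_k\,\mathcal I_k .\label{susy}
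\end{equation}
For superpositions of heat kernels the left side is an exactly invariant supertrace; for other $f$ it stands for the series on the right.
\end{theorem}

The bosonic part of (\ref{susy}) at $M=b=0$ begins with
\begin{equation}
-\frac{F_1\Lambda^2}{48\pi^2}\int R-\frac{f(0)}{384\pi^2}\int\big(2C^2-R^*R^*\big)+O(\Lambda^{-2}).
\end{equation}
The cosmological term has cancelled, and the Einstein term is the same as in the Dirac spectral action. Up to the overall sign, these two terms agree with the torsion-free part of the action found by Shimojo et al.\ \cite{Shimojo} for conformal coupling. Their operator is coupled to the gravitino only through torsion. The invariance proved above uses all the gravitino and auxiliary field couplings contained in $T$.

\section{Discussions}

The program of Ref.~\cite{LORS} can be carried out through the order $a_4$ calculated there, and no further. One configuration, Taub--NUT space, detects the obstruction at every order. The coefficient $a_6$ could have been excluded with the older results on cubic invariants \cite{Grisaru,DKS}. The higher coefficients are excluded here by the closed formula (\ref{Ak}) and the determination of its sign.

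The invariance of chiral supertraces is a standard fact. Theorem~\ref{t3} adds a converse: among actions built from the Dirac operator and the conformal Laplacian, off-shell supersymmetry leaves no freedom beyond $a_4$. At each such order the action must be a multiple of that of the chiral multiplet.

Our definition of a completion sets the limits of the negative results. They concern local actions, expanded in $\Lambda^{-2}$ about simple supergravity, that are regular as $m_{3/2}\to0$. They do not cover constructions with inverse powers of the cosmological constant, or with a goldstino. When $f$ is constant near the origin, Theorem~\ref{t2} completes the whole asymptotic series but says nothing about the remainder of the trace. It would be interesting to study that remainder, and to extend the analysis to almost-commutative geometries with gauge and Higgs fields.

\begin{thebibliography}{99}
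\bibitem{CC} A.~H. Chamseddine and A. Connes, Commun. Math. Phys. {\bf 186}, 731 (1997).
\bibitem{Vancea} I.~V. Vancea, Phys. Rev. Lett. {\bf 79}, 3121 (1997), arXiv:gr-qc/9707030.
\bibitem{LORS} J.~L. L\'opez, O. Obreg\'on, M.~P. Ryan and M. Sabido, \emph{Toward a supergravity spectral action}, Int. J. Mod. Phys. A {\bf 28}, no.~12 (2013), arXiv:1011.2706.
\bibitem{Cham} A.~H. Chamseddine, \emph{Remarks on the spectral action principle}, arXiv:hep-th/9806046.
\bibitem{Shimojo} M. Shimojo, S. Ishihara, H. Kataoka, A. Matsukawa and H. Sato, \emph{Supergravity on the noncommutative geometry}, arXiv:1701.00051.
\bibitem{MPR} R. Mistry, A. Pinzul and L. Rachwa\l, \emph{Spectral action approach to higher derivative gravity}, arXiv:2001.05975.
\bibitem{FFM} W. Fan, F. Fathizadeh and M. Marcolli, \emph{Modular forms in the spectral action of Bianchi IX gravitational instantons}, arXiv:1511.05321.
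\bibitem{Grisaru} M.~T. Grisaru, Phys. Lett. B {\bf 66}, 75 (1977).
\bibitem{DKS} S. Deser, J.~H. Kay and K.~S. Stelle, Phys. Rev. Lett. {\bf 38}, 527 (1977).
\bibitem{Gilkey} P.~B. Gilkey, J. Diff. Geom. {\bf 10}, 601 (1975).
\bibitem{CDDG} S.~M. Christensen, S. Deser, M.~J. Duff and M.~T. Grisaru, Phys. Lett. B {\bf 84}, 411 (1979).
\bibitem{Kallosh} R.~E. Kallosh, JETP Lett. {\bf 29}, 172 (1979).
\bibitem{GPvN} M.~T. Grisaru, H.~N. Pendleton and P. van Nieuwenhuizen, Phys. Rev. D {\bf 15}, 996 (1977).
\bibitem{BKZ} Z. Bern, D. Kosmopoulos and A. Zhiboedov, \emph{Gravitational effective field theory islands, low-spin dominance, and the four-graviton amplitude}, arXiv:2103.12728.
\bibitem{Vassi} D.~V. Vassilevich, Phys. Rep. {\bf 388}, 279 (2003), arXiv:hep-th/0306138.
\bibitem{Hawking} S.~W. Hawking, Phys. Lett. A {\bf 60}, 81 (1977).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, 2012).
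\bibitem{Shubin} M.~A. Shubin, Ast\'erisque {\bf 207}, 35 (1992).
\bibitem{GM} G.~W. Gibbons and N.~S. Manton, Nucl. Phys. B {\bf 274}, 183 (1986).
\bibitem{CFH} B. Cordani, L.~Gy. Feh\'er and P.~A. Horv\'athy, Phys. Lett. B {\bf 201}, 481 (1988).
\bibitem{HP} S.~W. Hawking and C.~N. Pope, Nucl. Phys. B {\bf 146}, 381 (1978).
\bibitem{SW} K.~S. Stelle and P.~C. West, Phys. Lett. B {\bf 74}, 330 (1978).
\bibitem{FvN} S. Ferrara and P. van Nieuwenhuizen, Phys. Lett. B {\bf 74}, 333 (1978).
\bibitem{FZ} S. Ferrara and B. Zumino, Nucl. Phys. B {\bf 134}, 301 (1978).
\bibitem{WB} J. Wess and J. Bagger, \emph{Supersymmetry and Supergravity}, 2nd ed. (Princeton University Press, 1992), Chaps.~XVIII--XXI.
\bibitem{McArthur} I.~N. McArthur, Class. Quantum Grav. {\bf 1}, 245 (1984).
\bibitem{BK} I.~L. Buchbinder and S.~M. Kuzenko, Nucl. Phys. B {\bf 274}, 653 (1986).
\end{thebibliography}

\end{document}
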